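\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{remark}[dfn]{Remark}
\newtheorem{example}[dfn]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\title[Inverse problems by a sideways energy estimate]{A short proof of Lipschitz stability in inverse problems for first-order hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global Lipschitz stability theorems of Floridia and Takase for first-order hyperbolic equations with time-dependent coefficients. We integrate $|\partial_tu|^2$ in time, up to a height that increases along the integral curves of the principal part. This bounds the square of the unknown source pointwise by a divergence, and the divergence theorem finishes the proof. Neither a Carleman estimate nor an energy estimate for the direct problem is needed. The argument also removes the inflow boundary condition and the regularity assumption on the entrance time of the integral curves.
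\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\mathbb{R}^d$, $d\ge1$, with outer unit normal $\nu$. On the cylinder $Q:=\Omega\times(0,T)$ we study the operator
\[Pu:=A^0(x,t)\partial_tu+A(x,t)\cdot\nabla u,\]
with a positive coefficient $A^0$ and a nowhere vanishing vector field $A=(A^1,\dots,A^d)$. Floridia and Takase \cite{FT} showed that the factor $f$ in the equation $Pu+pu=R(x,t)f(x)$ is determined, with Lipschitz stability, by the values of $u$ on the outflow boundary. They also treated two inverse coefficient problems. We reprove all three results by a more elementary argument.

\subsubsection*{State of the art}
Stability in $L^2$ for such problems is usually derived from Carleman estimates by the method of Bukhgeim and Klibanov \cite{BK}. For transport equations, see Klibanov and Pamyatnykh \cite{KP}, Gaitan and Ouzzane \cite{GO}, Machida and Yamamoto \cite{MY}, and Cannarsa, Floridia, G\"olgeleyen, and Yamamoto \cite{CFGY}. The method of characteristics is also available (e.g., Romanov \cite[Chapter 5]{Ro}), but, as pointed out in \cite{CFGY}, it does not directly give estimates in $L^2$.

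The works closest to this one are \cite{GY} and \cite{FT}. G\"olgeleyen and Yamamoto \cite{GY} consider $A^0\equiv1$ and $A=A(x)$, and assume that some function $\psi$ satisfies $A\cdot\nabla\psi>0$. They combine a Carleman estimate, a cut-off in time, and an energy estimate. Their stability is of Lipschitz type if the whole boundary is observed or the inflow vanishes, and of conditional H\"older type otherwise. Huang, Imanuvilov, and Yamamoto \cite{HIY} showed, for second-order equations, how to avoid the cut-off. The proof in \cite{FT} is also free of cut-offs, and its weight is built from the length of the integral curves of $A(\cdot,0)$. It applies a Carleman estimate to both $\partial_tu$ and $u$, bounds the resulting terms at $t=T$ by an energy estimate for the direct problem, and absorbs the remainders as the Carleman parameter tends to infinity. More recently, Cannarsa, Floridia, and Yamamoto \cite{CFY} treated time-independent fields by a Carleman estimate with piecewise smooth weights, using data on the whole boundary.

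\subsubsection*{Purpose of this paper}
We show that a single integration by parts in space suffices. After dividing the equation by a positive function, we may assume that the principal part is $b(x,t)\partial_t+X(x)\cdot\nabla$ with $0<b\le1$. Take $\theta:\overline\Omega\to[0,T]$ with $X\cdot\nabla\theta=1$, and put
\[E(x):=\int_0^{\theta(x)}|\partial_tu(x,t)|^2dt.\]
For explicit constants $c>0$ and $s\ge0$, the equation gives
\begin{equation}\label{idea}
c|f|^2\le\dv\big(e^{s\theta}EX\big)\quad\text{a.e. in }\Omega,
\end{equation}
and integrating over $\Omega$ yields the stability estimate. The term produced by the upper limit $t=\theta(x)$ has a favorable sign. Hence nothing has to be estimated at $t=T$, and no parameter tends to infinity.

The ingredients have well-known antecedents. Differentiating in $t$, so that $f$ becomes an initial value, is the first step of \cite{BK}. The function $E$ is a multidimensional form of the sideways energy that is classical for one-dimensional wave equations (e.g., Symes \cite{Sy}, and Sara\c{c} and Zuazua \cite{SZ}). The function $\theta$ is a $C^1$ substitute for the arc-length weight of \cite{FT}. That a non-trapping vector field admits a function increasing along its flow is classical (Duistermaat and H\"ormander \cite[Theorem 6.4.1]{DH}); we give a direct formula, which also provides the bound $0\le\theta\le T$. Our contribution is to combine these ideas in \eqref{idea}. No result of the papers above is used in the proofs.

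\subsubsection*{Structure of this paper}
Section \ref{Preliminary} lists the assumptions and states the theorems for the source (Theorem \ref{ISP}), the zeroth-order coefficient (Theorem \ref{ICP}), and the principal part (Theorem \ref{ICP2}). Section \ref{Sideways} constructs $\theta$ and establishes \eqref{idea}. The theorems are deduced in section \ref{Proof}. Two elementary facts are verified in the Appendix.

\section{Preliminary and statements of main results}\label{Preliminary}

All functions are real-valued, and matrices carry the operator norm. Elements of $C^1(\overline\Omega)$ are restrictions of $C^1$ functions on $\mathbb{R}^d$. On a Lipschitz domain, this is equivalent to continuity of the function and its gradient up to the boundary (Whitney \cite{Wh}). Solutions are taken in
\[\mathcal{U}:=H^1(0,T;H^1(\Omega))\cap H^2(0,T;L^2(\Omega)),\]
so that $u$ and $\partial_tu$ belong to $H^1(Q)$.

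\begin{dfn}
An integral curve of $X\in C^1(\overline\Omega;\mathbb{R}^d)$ is a $C^1$ map $c$ from a compact interval into $\overline\Omega$ such that $c'=X(c)$. We write $L(X)\in[0,\infty]$ for the supremum of the lengths of these curves.
\end{dfn}

Let $A^0\in C^1(\overline Q)$ and $A\in C^1(\overline Q;\mathbb{R}^d)$. We make three assumptions:
\begin{gather}
A^0\ge a_0\ \text{ and }\ |A|\ge\rho\ \text{ on }\overline Q,\ \text{ for some constants }a_0,\rho>0;\label{positivity}\\
|\partial_tA\cdot\xi|\le C_0|A\cdot\xi|\ \text{ on }\overline Q\text{ for all }\xi\in\mathbb{R}^d,\ \text{ for some constant }C_0;\label{spd}\\
T_*:=L(A(\cdot,0))\,\max_{\overline Q}\frac{A^0}{|A|}<T.\label{time}
\end{gather}

\begin{remark}\label{comparison}
The hypotheses of \cite{FT} imply ours. There, $A$ is of class $C^2$ and satisfies \eqref{positivity} and \eqref{spd}, and $A(\cdot,0)$ is dissipative. This means that the maximal integral curve passing through $x$ at parameter $0$ is defined on a finite interval $[\sigma_-(x),\sigma_+(x)]$, with $\sigma_-\in C(\overline\Omega)\cap H^2(\Omega)$. If $\varphi_0(x)$ is the length of this curve over $[\sigma_-(x),0]$, the time condition of \cite{FT} reads
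\[T_0:=\rho^{-1}\big(\sup A^0\big)\big(\max\varphi_0\big)<T.\]
An integral curve ending at $x$ has length at most $\varphi_0(x)$. Hence $L(A(\cdot,0))\le\max\varphi_0$ and $T_*\le T_0$.
\end{remark}

\begin{example}
For $A=(1,0)$ on the unit disc, $L(A)=2$. Here $\sigma_-(x)=-x_1-\sqrt{1-x_2^2}$ is not in $H^2(\Omega)$, so this field is admissible for us although it is not dissipative.
\end{example}

Condition \eqref{spd} is used only through the next fact. It is a form of \cite[Proposition 2.10]{FT}, where the observation is credited to Cannarsa. We prove it in the Appendix.

\begin{prop}\label{structure}
Under \eqref{positivity} and \eqref{spd}, the direction $A/|A|$ does not depend on $t$.
\end{prop}

The observations are made on the outflow boundary
\[\Sigma_+:=\{(x,t)\in\partial\Omega\times(0,T)\mid A(x,t)\cdot\nu(x)>0\}.\]

\subsection{Inverse source problems}
We allow $u$ and $f$ to take values in $\mathbb{R}^n$, with $P$ acting on each component. This does not change the proof, and it will be useful for Theorem \ref{ICP2}. Consider
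\begin{equation}\label{source}
\begin{cases}Pu+p(x,t)u=R(x,t)f(x)&\text{in }Q,\\ u(\cdot,0)=0&\text{in }\Omega.\end{cases}
\end{equation}

\begin{thm}\label{ISP}
Assume \eqref{positivity}--\eqref{time}. Let $p\in W^{1,\infty}(0,T;L^\infty(\Omega))$, and let $R\in H^1(0,T;L^\infty(\Omega;\mathbb{R}^{n\times n}))$ satisfy, for some $m_0>0$,
\begin{equation}\label{R}
|R(x,0)\xi|\ge m_0|\xi|\quad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\mathbb{R}^n.
\end{equation}
If $u\in\mathcal{U}^n$ and $f\in L^2(\Omega;\mathbb{R}^n)$ satisfy \eqref{source}, then
\[\|f\|_{L^2(\Omega)}\le C\|\partial_tu\|_{L^2(\Sigma_+)}.\]
The constant $C$ depends only on $d$, $T$, $a_0$, $\rho$, $m_0$, and an upper bound $N$ for the norms of $A^0$, $A$, $p$, and $R$ in the spaces specified above.
\end{thm}

By Remark \ref{comparison}, the case $n=1$ contains the main theorem of \cite{FT} (Theorem 2.11 there). That theorem requires in addition that $u$ vanish on the rest of the lateral boundary, and it has the further term $\|u\|_{L^2(\Sigma_+)}$ on the right-hand side.

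\subsection{Inverse coefficient problems}
Next, consider
\begin{equation}\label{coefficient}
\begin{cases}Pu+pu=0&\text{in }Q,\\ u(\cdot,0)=\alpha&\text{in }\Omega.\end{cases}
\end{equation}
The following two theorems contain Theorems 2.12 and 2.13 of \cite{FT}. Again, no inflow values are prescribed.

\subsubsection{Zeroth-order coefficient}

\begin{thm}\label{ICP}
Assume \eqref{positivity}--\eqref{time}, and let $\alpha\in H^1(\Omega)$ satisfy $|\alpha|\ge m_0>0$ a.e. For $i=1,2$, let $u_i\in\mathcal{U}$ solve \eqref{coefficient} with $p=p_i(x)$. Suppose that $\|p_i\|_{L^\infty(\Omega)}\le M$ and $\|u_2\|_{H^1(0,T;L^\infty(\Omega))}\le M$. Then
\[\|p_1-p_2\|_{L^2(\Omega)}\le C\|\partial_t(u_1-u_2)\|_{L^2(\Sigma_+)},\]
where $C$ depends only on $d$, $T$, $A^0$, $A$, $m_0$, and $M$.
\end{thm}

\subsubsection{First-order coefficients}
Let $M,\rho>0$, and let $\Gamma\subset\partial\Omega$ be measurable. Denote by $D(M,\rho,\Gamma)$ the set of time-independent pairs $(A^0,A)$ that satisfy \eqref{time} and
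\[\|A^0\|_{C^1(\overline\Omega)}+\|A\|_{C^1(\overline\Omega)}\le M,\quad A^0\ge\rho,\quad|A|\ge\rho,\quad\{x\in\partial\Omega\mid A\cdot\nu>0\}\subset\Gamma.\]

\begin{thm}\label{ICP2}
Let $p\in W^{1,\infty}(0,T;L^\infty(\Omega))$ and $\alpha_1,\dots,\alpha_{d+1}\in W^{1,\infty}(\Omega)$ satisfy
\begin{equation}\label{R2}
|p(\cdot,0)|\left|\det\begin{pmatrix}\alpha_1&\cdots&\alpha_{d+1}\\ \nabla\alpha_1&\cdots&\nabla\alpha_{d+1}\end{pmatrix}\right|\ge m_0>0\quad\text{a.e. in }\Omega.
\end{equation}
For $i=1,2$ and $m=1,\dots,d+1$, let $(A_i^0,A_i)\in D(M,\rho,\Gamma)$, and let $u_{i,m}\in\mathcal{U}$ solve \eqref{coefficient} with $P=P_i:=A_i^0\partial_t+A_i\cdot\nabla$ and $\alpha=\alpha_m$. Suppose that, for every $m$,
\begin{equation}\label{apriori}
\|u_{2,m}\|_{H^1(0,T;W^{1,\infty}(\Omega))}+\|u_{2,m}\|_{H^2(0,T;L^\infty(\Omega))}\le M.
\end{equation}
Then
\[\sum_{j=0}^d\|A_1^j-A_2^j\|_{L^2(\Omega)}\le C\sum_{m=1}^{d+1}\|\partial_t(u_{1,m}-u_{2,m})\|_{L^2(\Gamma\times(0,T))},\]
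where $C$ depends only on $d$, $T$, $M$, $\rho$, $m_0$, and $p$.
\end{thm}

\section{Time function and sideways energy estimate}\label{Sideways}

In this section, $X\in C^1(\overline\Omega;\mathbb{R}^d)$ is a vector field such that
\begin{equation}\label{exit}
X\text{ has no integral curve }[0,T]\to\overline\Omega.
\end{equation}

\subsection{Construction of the time function}

\begin{lem}\label{theta}
There is $\theta\in C^1(\overline\Omega)$ with $0\le\theta\le T$ and $X\cdot\nabla\theta=1$ on $\overline\Omega$.
\end{lem}

\begin{proof}
Extend $X$ to a compactly supported $C^1$ field on $\mathbb{R}^d$. Its flow $\Phi_\sigma(x)$ is $C^1$ in $(\sigma,x)$. Choose $k\in C^1(\mathbb{R}^d)$ that vanishes on $\overline\Omega$ and is positive elsewhere (a convergent sum of bump functions will do), and set
\[K(x,\tau):=\int_0^\tau k(\Phi_{-\sigma}(x))\,d\sigma.\]
By \eqref{exit}, $K(\cdot,T)>0$ on the compact set $\overline\Omega$. After multiplying $k$ by a constant, we have $K(\cdot,T)\ge1$ there. With the $C^1$ function $\chi(y):=\max\{1-y,0\}^2$, define
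\[\theta(x):=\int_0^T\chi(K(x,\tau))\,d\tau.\]
Then $\theta$ is $C^1$ and $0\le\theta\le T$. For $x\in\overline\Omega$ we have $k(x)=0$, so
\[X\cdot\nabla K(x,\tau)=\frac{d}{dh}\bigg|_{h=0}\int_{-h}^{\tau-h}k(\Phi_{-\sigma}(x))\,d\sigma=-k(\Phi_{-\tau}(x))=-\partial_\tau K(x,\tau).\]
Therefore $X\cdot\nabla\theta(x)=\chi(K(x,0))-\chi(K(x,T))=1$.
\end{proof}

\subsection{Sideways energy estimate}
We need the Leibniz rule for $H^1$ functions. The density argument that justifies it is in the Appendix.

\begin{lem}\label{Leibniz}
Let $v\in H^1(Q;\mathbb{R}^n)$ and $\theta\in C^1(\overline\Omega;[0,T])$. Then $E(x):=\int_0^{\theta(x)}|v(x,t)|^2dt$ belongs to $W^{1,1}(\Omega)$, its trace on $\partial\Omega$ is given by the same formula, and
\[\nabla E(x)=\int_0^{\theta(x)}\nabla|v|^2dt+|v(x,\theta(x))|^2\nabla\theta(x).\]
\end{lem}

\begin{prop}\label{key}
Let $b\in C^1(\overline Q)$ with $0<b\le1$, $q\in W^{1,\infty}(0,T;L^\infty(\Omega))$, and $r\in H^1(0,T;L^\infty(\Omega;\mathbb{R}^{n\times n}))$. Assume that $|r(x,0)\xi|\ge\mu|\xi|$ for a.e. $x$ and all $\xi$, where $\mu>0$. Put
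\begin{gather*}
\gamma:=\|\partial_tr\|_{L^2(0,T;L^\infty(\Omega))},\qquad
\kappa:=\|\partial_tb+2q\|_{L^\infty(Q)}+2T\|\partial_tq\|_{L^\infty(Q)},\\
s:=\kappa+2\gamma^2\mu^{-2}+\|\dv X\|_{L^\infty(\Omega)}.
\end{gather*}
If $u\in\mathcal{U}^n$ and $f\in L^2(\Omega;\mathbb{R}^n)$ satisfy
\begin{equation}\label{normal}
b\,\partial_tu+X\cdot\nabla u+qu=rf\quad\text{in }Q,\qquad u(\cdot,0)=0,
\end{equation}
then
\begin{equation}\label{estimate}
\int_\Omega|f|^2dx\le\frac{2e^{sT}}{\mu^2}\int_0^T\!\!\int_{\partial\Omega}\max\{X\cdot\nu,0\}\,|\partial_tu|^2\,dS\,dt.
\end{equation}
\end{prop}

\begin{proof}
Take $\theta$ from Lemma \ref{theta}, and set $v:=\partial_tu$ and $E(x):=\int_0^{\theta(x)}|v|^2dt$. Each term of \eqref{normal} is continuous in $t$ with values in $L^2(\Omega)$. At $t=0$ the equation reads $b(x,0)v(x,0)=r(x,0)f(x)$. Since $0<b\le1$, this gives
\begin{equation}\label{initial}
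\mu^2|f(x)|^2\le b(x,0)|v(x,0)|^2.
\end{equation}

Differentiate \eqref{normal} in $t$ and take the scalar product with $2v$:
\[\partial_t(b|v|^2)+X\cdot\nabla|v|^2=G:=2v\cdot(\partial_tr)f-(\partial_tb+2q)|v|^2-2(\partial_tq)\,u\cdot v.\]
Integrate over $0<t<\theta(x)$. By Lemma \ref{Leibniz} and $X\cdot\nabla\theta=1$, for a.e. $x\in\Omega$,
\begin{equation}\label{identity}
b(x,0)|v(x,0)|^2+\big(1-b(x,\theta(x))\big)|v(x,\theta(x))|^2=X\cdot\nabla E-\int_0^{\theta(x)}G\,dt.
\end{equation}
The second term on the left is nonnegative. Since $u(x,t)=\int_0^tv(x,\tau)\,d\tau$, we have $\int_0^{\theta(x)}|u|^2dt\le T^2E$. The Cauchy--Schwarz and Young inequalities now give
\[\int_0^{\theta(x)}|G|\,dt\le2\gamma|f|\sqrt E+\kappa E\le\frac{\mu^2}{2}|f|^2+\big(\kappa+2\gamma^2\mu^{-2}\big)E.\]
Inserting this and \eqref{initial} into \eqref{identity}, we obtain
\[\frac{\mu^2}{2}|f|^2\le X\cdot\nabla E+(s+\dv X)E=e^{-s\theta}\dv\big(e^{s\theta}EX\big).\]
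As $e^{s\theta}\ge1$, this proves \eqref{idea} with $c=\mu^2/2$. By the divergence theorem for $W^{1,1}$ fields on a Lipschitz domain,
\[\frac{\mu^2}{2}\int_\Omega|f|^2dx\le\int_{\partial\Omega}e^{s\theta}E\,X\cdot\nu\,dS.\]
On $\partial\Omega$ we have $0\le e^{s\theta}E\le e^{sT}\int_0^T|v|^2dt$, and \eqref{estimate} follows.
\end{proof}

\section{Proofs of main results}\label{Proof}

\subsection{Proof of Theorem \ref{ISP}}
Let $B:=\max_{\overline Q}(A^0/|A|)$ and $\lambda:=B|A|\in C^1(\overline Q)$. Dividing \eqref{source} by $\lambda$ gives \eqref{normal} with
\[b=\frac{A^0}{\lambda}\in(0,1],\qquad X=\frac{A}{\lambda},\qquad q=\frac{p}{\lambda},\qquad r=\frac{R}{\lambda}.\]
By Proposition \ref{structure}, $X$ is independent of $t$. It is a positive multiple of $A(\cdot,0)$, and $|X|=1/B$. An integral curve $[0,T]\to\overline\Omega$ of $X$ would thus be a reparametrized integral curve of $A(\cdot,0)$ of length $T/B$. This is impossible, because $T/B>L(A(\cdot,0))$ by \eqref{time}. So \eqref{exit} holds, and Proposition \ref{key} applies with $\mu=m_0/\max\lambda$. The factor $\max\{X\cdot\nu,0\}$ is at most $1/B$ and vanishes outside $\Sigma_+$. Hence
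\[\|f\|_{L^2(\Omega)}^2\le\frac{2e^{sT}}{\mu^2B}\|\partial_tu\|_{L^2(\Sigma_+)}^2.\]
Finally, $a_0/N\le B\le N/\rho$ and $a_0\le\lambda\le N^2/\rho$. Thus $s$, $1/\mu$, and $1/B$ are bounded in terms of $d$, $T$, $a_0$, $\rho$, $m_0$, and $N$. \qed

\subsection{Proof of Theorem \ref{ICP}}
The difference $u:=u_1-u_2$ solves \eqref{source} with $n=1$, $p=p_1$, $R=-u_2$, and $f=p_1-p_2$. Since $R(\cdot,0)=-\alpha$, condition \eqref{R} holds, and Theorem \ref{ISP} gives the estimate. \qed

\subsection{Proof of Theorem \ref{ICP2}}
Let $n=d+1$, and form the column vectors
\[u:=(u_{1,m}-u_{2,m})_{1\le m\le d+1},\qquad f:=(A_1^j-A_2^j)_{0\le j\le d}.\]
Then \eqref{source} holds with $P=P_1$ and the matrix $R$ whose $m$-th row is $-(\partial_tu_{2,m},\nabla u_{2,m})$. By \eqref{apriori}, the norm of $R$ in $H^1(0,T;L^\infty(\Omega))$ and the norm of $R(\cdot,0)$ in $L^\infty(\Omega)$ are bounded by some $M'=M'(d,T,M)$. By the equation for $u_{2,m}$, the $m$-th row of $R(\cdot,0)$ is
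\[\left(\frac{A_2\cdot\nabla\alpha_m+p(\cdot,0)\alpha_m}{A_2^0},\ -\nabla\alpha_m\right).\]
Column operations remove the terms $A_2\cdot\nabla\alpha_m$, so \eqref{R2} yields $|\det R(x,0)|\ge m_0/M$. All singular values of $R(x,0)$ are at most $M'$, so the smallest one is at least $m_0/(M(M')^d)$. This is \eqref{R}, with a new constant. Condition \eqref{spd} is trivial for $A_1$, and its outflow boundary lies in $\Gamma\times(0,T)$. Theorem \ref{ISP} now gives the estimate. The constant is uniform over $D(M,\rho,\Gamma)$, since it depends only on the bounds listed in that theorem. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{structure}}
Put $\omega:=A/|A|$, fix $(x,t)$, and let $\xi:=\partial_t\omega(x,t)$. Since $|\omega|=1$, we have $A\cdot\xi=0$. Differentiating $A=|A|\omega$ then gives $\partial_tA\cdot\xi=|A||\xi|^2$. By \eqref{spd}, $\xi=0$. \qed

\subsection{Proof of Lemma \ref{Leibniz}}
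The statement is classical for $v\in C^1(\overline Q;\mathbb{R}^n)$. In general, choose such functions $v_j$ converging to $v$ in $H^1(Q)$. By the trace theorem, $v_j\to v$ in $L^2(\partial\Omega\times(0,T))$. For a.e. $x$ we have $v(x,\cdot)\in H^1(0,T)$, and the embedding $H^1(0,T)\subset C([0,T])$ shows that $v_j(\cdot,\theta(\cdot))\to v(\cdot,\theta(\cdot))$ in $L^2(\Omega)$. Hence the functions $E_j$ and both terms in the formula for $\nabla E_j$ converge in $L^1(\Omega)$ to the corresponding expressions for $v$. In particular, $E_j\to E$ in $W^{1,1}(\Omega)$. The boundary values of $E_j$ converge in $L^1(\partial\Omega)$ to $\int_0^{\theta}|v|^2dt$, which is therefore the trace of $E$. \qed

\end{document}
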